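\documentclass[aps,prd,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,bm}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\A{{\mathcal A}}
\def\F{{\mathcal F}}
\def\E{{\mathcal E}}
\def\R{{\mathcal R}}
\def\J{{\mathcal J}}
\def\Lag{{\mathcal L}}
\def\td{\tilde d}
\newcommand{\sym}{\operatorname{Sym}}

\begin{document}

\title{Classifying and covariantizing Galileon $p$-form theories in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the abelian gauge invariant theories whose field equations involve only second derivatives, for any number of form fields of any degrees and in any spacetime dimension $D$. They are in one-to-one correspondence with the $SL(2)$ invariants of a system of binary forms, one of degree $p$ for each $p$-form, with anticommuting coefficients when $p$ is odd. This gives the exact number of vertices, the lowest dimension in which each exists, and a manifestly gauge invariant action for each. It extends the known classification, which covers a single field in $D\leq11$. We then prove that every one of these theories can be coupled to a dynamical metric with all field equations remaining of second order, and we give the nonminimal couplings in closed form.
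\end{abstract}

\maketitle

\section{Introduction}

Galileons \cite{Nicolis} are scalar fields in flat spacetime whose nonlinear field equations contain second derivatives and nothing else. These models, which have precursors in \cite{Horndeski,Fairlie}, are by now well understood. They are known in every dimension and for several fields \cite{DDE10,PSZ}, they have been extended to equations that also contain lower derivatives \cite{DGSZ}, and they can be coupled to gravity without raising the order of the equations \cite{DEV,DDE09,PS}.

The picture is less complete for $p$-form gauge fields. Deffayet, Deser and Esposito-Far\`ese \cite{DDE10} found a family of actions for even $p$ and for mixtures of forms, later recast in terms of Grassmann variables and extended to mixed-symmetry tensors \cite{CKRS,Karagiannis}. A single vector has no Galileon interactions \cite{DGMW}. Deffayet, Mukohyama and Sivanesan \cite{DMS} derived an upper bound on the number of theories of a single $p$-form and discovered a quartic $3$-form vertex. The work closest to ours is that of Deffayet, Garcia-Saenz, Mukohyama and Sivanesan \cite{DGMS}. By constructing an action for each case allowed by the bound, they classified the single-field theories in $D\leq11$ and found a cubic $4$-form vertex. They pointed out that the same procedure can be continued to higher $D$. They left open the classification for several fields, and also the question whether all $p$-form Galileons can be covariantized.

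In this paper we solve the classification problem for all dimensions and all field contents at once, and we answer the covariantization question affirmatively. We show that a Galileon vertex is the same thing as an $SL(2)$ invariant of binary forms. For one field it follows that the bound of \cite{DMS} is always attained. For instance, a cubic vertex exists exactly when $p$ is a multiple of four, and the uniqueness of the vertex at given degree and order, found in \cite{DGMS} for $D\leq11$, fails first in $D=15$. The covariant completion of all the theories is given by a single formula, eq.~(\ref{eq:cov}). For the $3$-form vertex it reads
\be \label{eq:intro}
\begin{split}
S^{\rm cov}_{3,4}=\int d^9x\sqrt{-g}\;&\epsilon^{a_1\cdots a_9}\epsilon^{b_1\cdots b_9}\F_{a_1a_2a_3a_4}\F_{b_1b_2b_3b_4}\\
&\times\Big(\nabla_{a_5}\F_{b_6b_7b_8a_9}\nabla_{b_5}\F_{a_6a_7a_8b_9}
+\frac94\,R_{a_5a_6b_5b_6}\F_{ca_7a_8b_9}\F^{c}{}_{b_7b_8a_9}\Big)\,.
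\end{split}
\ee
General formulas of this kind were known for scalars \cite{DDE09,PS}. For forms, Ref.~\cite{DDE10} stated that its own family of actions can be covariantized by trading pairs of gradients for Riemann tensors, and displayed four examples, without a general formula or proof. Our couplings follow that pattern.

The paper is arranged as follows. In section \ref{sec:example} we set up a dictionary between actions and polynomials and illustrate it with the $3$-form. Section \ref{sec:classification} contains the proof of the classification. In section \ref{sec:construction} we construct gauge invariant actions and count them, and in section \ref{sec:gravity} we couple them to gravity. Section \ref{sec:discussion} discusses what remains open.

{\it Conventions:} The signature is mostly plus, latin indices take the values $1,\ldots,D$, and $R^a{}_{bcd}=\partial_c\Gamma^a_{bd}-\cdots$. The fields are finitely many real forms $\A^I$ of degrees $p_I\geq0$, with field strengths $\F_{a_0\cdots a_p}=(p+1)\partial_{[a_0}\A_{a_1\cdots a_p]}$. As in \cite{DGMS}, $a[n]$ is a string of $n$ antisymmetrized indices and $S_{p,m}$ is a vertex of order $m$ in a $p$-form. Actions in index notation are written in their lowest dimension and with arbitrary normalization.

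\section{The Galileon 3-form revisited} \label{sec:example}

The known Galileon actions contain two Levi-Civita tensors. Following \cite{CKRS} we represent these by two sets of Grassmann variables $\theta^a$ and $\chi^a$, which we take to anticommute also with each other. We define a linear functional on the Grassmann algebra by
\be \label{eq:bracket}
\langle\theta^{a_1}\chi^{b_1}\cdots\theta^{a_n}\chi^{b_n}\rangle=\det(\eta^{a_ib_j})\;\propto\;\epsilon^{a_1\cdots a_nc[D-n]}\epsilon^{b_1\cdots b_n}{}_{c[D-n]}\,,
\ee
and by zero on monomials with unequal numbers of $\theta$'s and $\chi$'s.

The symmetry we shall exploit is the $SL(2)$ that mixes $\theta$ with $\chi$, familiar from skew Howe duality \cite{Howe}. For a two-component vector $u$ put $\xi_u=u^1\theta+u^2\chi$, and let $\sigma\in SL(2)$ act by $\xi_u\to\xi_{\sigma u}$. Eq.~(\ref{eq:bracket}) is Wick's rule for the contraction
\be
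\langle\xi_u^a\xi_v^b\rangle=[uv]\,\eta^{ab}\,,\qquad [uv]\equiv u^1v^2-u^2v^1\,,
\ee
so the functional is $SL(2)$ invariant. The element $s_{ab}\theta^a\chi^b$ is also invariant for any symmetric $s_{ab}$. A $p$-form $\omega$ defines $p+1$ elements $\omega_r$ of the algebra through
\be \label{eq:components}
\omega(\xi_u)\equiv\frac1{p!}\,\omega_{a_1\cdots a_p}\xi_u^{a_1}\cdots\xi_u^{a_p}=\sum_{r=0}^p(u^1)^{p-r}(u^2)^r\,\omega_r\,.
\ee
Thus $\omega_r$ has $p-r$ indices on the first Levi-Civita tensor and $r$ on the second. The $\omega_r$ transform as the coefficients of a binary form of degree $p$.

Let $d=\theta^a\partial_a$ and $\td=\chi^a\partial_a$. Then $\F_r=d\A_r+\td\A_{r-1}$, with $\A_{-1}=\A_{p+1}=0$, and the quantities
\be \label{eq:B}
B_r\equiv d\td\A_r=d\F_{r+1}=-\td\F_r\,,\qquad r=0,\ldots,p\,,
\ee
are gauge invariant, are annihilated by $d$ and $\td$, and transform like the $\A_r$.

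We write $\alpha=(I,r)$ and introduce symbols $z_\alpha=z^I_r$ with the same $SL(2)$ transformation law and the same Grassmann parity $(-1)^{p_I}$ as $\A^I_r$. Their linear span is $W=\bigoplus_IW_I$, with $W_I$ irreducible of dimension $p_I+1$. To each polynomial $P(z)$ we associate an action, linearly in $P$, by
\be \label{eq:SP}
S[z_{\alpha_1}z_{\alpha_2}\cdots z_{\alpha_m}]=\int d^Dx\,\langle\A_{\alpha_1}B_{\alpha_2}\cdots B_{\alpha_m}\rangle\,.
\ee
This is well defined: since $dB_\alpha=\td B_\alpha=0$, integration by parts moves $d\td$ from any factor to the first. For the same reason
\be \label{eq:eom}
\delta S[P]=\int d^Dx\,\big\langle(\partial_{\delta\A}P)(B)\big\rangle\,,\qquad
\partial_eP(z)\equiv\frac{d}{ds}P(z_\alpha+s\,e_\alpha)\Big|_{s=0}\,.
\ee
Here $e_\alpha$ has the parity of $z_\alpha$, so the operators $\partial_e$ are even and commute with one another. The field equations in (\ref{eq:eom}) are gauge invariant and contain only second derivatives. Moreover the linear map $P\mapsto S[P]$ is $SL(2)$ invariant, so it annihilates every nontrivial irreducible representation. Hence
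\be \label{eq:natural}
S[P]=S[P^\natural]\,,
\ee
where $P^\natural$ is the projection of $P$ onto the invariant polynomials.

Consider now one $3$-form, for which $z_0,\ldots,z_3$ anticommute. The quartic action built according to \cite{DDE10} attaches each field strength to a single Levi-Civita tensor. It corresponds to $z_0z_3z_0z_3=0$, which explains why it is trivial. The action of \cite{DMS}, which is the flat limit of (\ref{eq:intro}), corresponds to $z_0z_1z_2z_3$. This is the only quartic monomial and is therefore invariant. No cubic invariant exists and there are no monomials of higher degree. The known list of $3$-form interactions is thus reproduced. To turn this observation into a classification we must show that every Galileon is of the form $S[P]$, and that distinct invariants give distinct field equations.

\section{Classifying Galileon interactions in any dimension} \label{sec:classification}

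By a Galileon theory we mean a set of field equations $\E_I^{a[p_I]}$ that (i) follow from a local action, (ii) are invariant under the abelian gauge transformations of all the forms, (iii) are smooth functions of the second derivatives $\partial_a\partial_b\A^J$ alone, and (iv) are covariant under the connected Lorentz group. We discard field-independent terms in $\E_I$. Neither polynomiality nor parity invariance is assumed.

To a monomial of degree $m$, whose factors belong to forms of degrees $p_1,\ldots,p_m$, we assign the number
\be \label{eq:n}
n=m-1+\frac12\sum_{i=1}^mp_i\,.
\ee
The result of this section is the following.

\medskip
\noindent{\it Theorem 1. The field equations of any Galileon theory in $D$ dimensions are those of $S[P]$ for exactly one real $SL(2)$ invariant polynomial $P$ all of whose monomials have $m\geq2$ and $n\leq D$. Conversely, every such $P\neq0$ defines a Galileon theory with nonzero field equations.}

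\subsection{Symmetries of the field equations}

Let $e=(e^I)$ be a collection of constant forms of degrees $p_I$, and let $e\cdot\E$ be its contraction with the field equations. For a covector $k$, let $\delta_{k,e}$ be the derivative in the direction $\delta(\partial_a\partial_b\A^I)=k_ak_be^I$. As in \cite{DMS} we study the tensors $\E^m$, $m\geq2$, defined by
\be
\E^m(e_1,\ldots,e_m;k_2,\ldots,k_m)=\delta_{k_2,e_2}\cdots\delta_{k_m,e_m}(e_1\cdot\E)\,.
\ee
They have $m$ groups of form indices and $m-1$ symmetric pairs of derivative indices. At every value of $\partial\partial\A$ they have three properties:
\begin{itemize}
\item[(a)] $\E^m$ is symmetric in the $e_i$ and, separately, in the $k_j$.
\item[(b)] $\E^m$ vanishes if $e_i=k_j\wedge\lambda$ for some $i$, $j$ and $\lambda$.
\item[(c)] $\E^m$ vanishes if one pair is contracted with $k_ak_b$ and another with $k_{(a}q_{b)}$, for any $k$ and $q$.
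\end{itemize}
To see this, write the linearized field equations as $M^{ab}\partial_a\partial_b\,\delta\A$, where $M^{ab}=M^{ba}$ is a matrix in field space. By (i) this operator is formally self-adjoint, which requires $(M^{ab})^T=M^{ab}$ and $\partial_aM^{ab}=0$. The first condition makes $\E^m$ invariant under each exchange $e_1\leftrightarrow e_j$, and these generate all permutations of the $e_i$. Since the $\delta_{k,e}$ commute, (a) follows. The second condition is linear in the third derivatives of the fields, and setting these equal to $k_ak_bk_ce$ gives (c). Finally, the gauge parameter $(k\cdot x)^3\lambda/6$ shifts $\partial_a\partial_b\A$ by $k_ak_b\,k\wedge\lambda$. This gives (b) for $i=j$, and (a) extends it to all $i$.

Now fix the species $I_1,\ldots,I_m$ of the $e_i$, with degrees $p_1,\ldots,p_m$. Let $\mathcal T$ be the space of complex tensors in
\be \label{eq:product}
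\textstyle\bigwedge^{p_1}\otimes\cdots\otimes\bigwedge^{p_m}\otimes(\sym^2)^{\otimes(m-1)}
\ee
that satisfy (b) and (c). It is a representation of $GL(D)$. We claim that all its irreducible components have Young diagrams with exactly two columns. For one field the two-column property is due to \cite{DMS}; the following argument applies to any field content.

Let $T\in\mathcal T$ be a highest weight vector with row lengths $\lambda_1\geq\cdots\geq\lambda_D$, so that the index value $1$ occurs $\lambda_1$ times in each nonzero component of $T$. Since $T\neq0$, its contraction with $k_ak_b$ on the first pair is nonzero for some $k$ with first component equal to $1$. The unipotent triangular group leaves $T$ fixed and acts transitively on such covectors, so we may take $k=dx^1$. Hence $T$ has a nonzero component whose first pair is $(1,1)$. In this component no form index equals $1$, by (b), and no index of another pair equals $1$, by (c). Therefore $\lambda_1=2$, as claimed.

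A two-column diagram has at most $2D$ boxes. Thus $\E^m$ vanishes identically for $m>D+1$, and the field equations are polynomial. They are determined by the values of the $\E^m$ at $\partial\partial\A=0$, to which we now restrict. By (iv) these tensors are invariant under the complexified group $SO(D)$.

\subsection{An upper bound}

An irreducible representation of $GL(D)$ contains an $SO(D)$ invariant if and only if $\lambda_1,\ldots,\lambda_D$ all have the same parity, and the invariant is then unique up to scale \cite{GW}. Since $\lambda_1=2$, the diagram must consist of two columns of equal height. Counting boxes shows that this height is the number $n$ of (\ref{eq:n}). So $\mathcal T$ has no invariants unless $n$ is an integer with $n\leq D$. In that case their number is at most the multiplicity $\mu$ of this diagram in (\ref{eq:product}).

Littlewood--Richardson multiplicities do not change when all diagrams are transposed, and they do not depend on the dimension as long as the diagrams fit \cite{Macdonald}. Hence $\mu$ is the multiplicity of the diagram with two rows of length $n$ in $\sym^{p_1}\otimes\cdots\otimes\sym^{p_m}\otimes(\bigwedge^2)^{\otimes(m-1)}$, and it can be computed for $GL(2)$. There both $\bigwedge^2$ and the rectangular diagram are $SL(2)$ singlets, so that
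\be \label{eq:mu}
\mu=\dim\,(W_{I_1}\otimes\cdots\otimes W_{I_m})^{SL(2)}\,.
\ee

\subsection{The bound is attained}

Assume that $n\leq D$ is an integer. For an invariant tensor $w\in W_{I_1}\otimes\cdots\otimes W_{I_m}$ define
\be \label{eq:Tw}
T_w=w^{\alpha_1\cdots\alpha_m}\big\langle(e_1)_{\alpha_1}\cdots(e_m)_{\alpha_m}\,\kappa_2\cdots\kappa_m\big\rangle\,,\qquad\kappa_j=(k_j\cdot\theta)(k_j\cdot\chi)\,.
\ee
This tensor is Lorentz invariant. It satisfies (b) and (c) because $\kappa_j$ is annihilated by multiplication with $k_j\cdot\theta$ or $k_j\cdot\chi$. We now show that $T_w=0$ implies $w=0$.

By (\ref{eq:components}), $T_w$ is obtained by contracting $w$ with the coefficients of the polynomial
\be
\Phi(u_1,\ldots,u_m)=\big\langle e_1(\xi_{u_1})\cdots e_m(\xi_{u_m})\,\kappa_2\cdots\kappa_m\big\rangle\,,
\ee
which has degree $p_i$ in $u_i$. In this way $w$ is an invariant linear functional on the polynomials of these degrees. By complete reducibility it is zero if it vanishes on the invariant ones. The first fundamental theorem for $SL(2)$ \cite{GW} states that these are spanned by the products
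\be \label{eq:brackets}
\prod_{s=1}^{\nu}[u_{i_s}u_{j_s}]\,,\qquad\nu=n-m+1\,,
\ee
in which each $u_i$ occurs $p_i$ times. Given such a product, let $e_i$ be the wedge product of those $dx^s$ for which the $s$th bracket contains $u_i$, and let $k_2,\ldots,k_m$ be $dx^{\nu+1},\ldots,dx^n$. This is possible because $n\leq D$. Since $\xi^s_u\xi^s_v=[uv]\theta^s\chi^s$ (no sum) and $\langle\theta^1\chi^1\cdots\theta^n\chi^n\rangle=\pm1$, the resulting $\Phi$ equals (\ref{eq:brackets}) up to a sign. If $T_w=0$, then $w$ vanishes on all these products, and so $w=0$.

The map $w\mapsto T_w$ is thus injective. Comparing with (\ref{eq:mu}), every invariant tensor in $\mathcal T$ equals $T_w$ for a unique invariant $w$, which is real if the tensor is real.

It remains to impose (a). Collecting all choices of species, we have $\E^m=T_w$ with $w\in W^{\otimes m}$. Exchanging two neighboring forms in (\ref{eq:Tw}) produces the sign $(-1)^{p_ip_{i+1}}$. By the uniqueness of $w$, property (a) holds exactly when $w$ is graded symmetric, that is, when it is the coefficient tensor of an invariant polynomial $P=w^{\alpha_1\cdots\alpha_m}z_{\alpha_1}\cdots z_{\alpha_m}/m!$. By Taylor's formula the part of $e\cdot\E$ of degree $m-1$ is then
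\be
\frac1{(m-1)!}\,w^{\alpha_1\cdots\alpha_m}\langle e_{\alpha_1}B_{\alpha_2}\cdots B_{\alpha_m}\rangle=\big\langle(\partial_eP)(B)\big\rangle\,,
\ee
which is the field equation (\ref{eq:eom}) of $S[P]$. Conversely, $S[P]$ satisfies (i)--(iv) and has $\E^m=T_w$, which is nonzero for $P\neq0$. This proves Theorem 1. As (\ref{eq:bracket}) is built from the metric alone, there are no parity-odd Galileons for any field content, extending the single-field result of \cite{DGMS}.

\section{Construction of actions} \label{sec:construction}

\subsection{Manifestly gauge invariant actions} \label{subsec:gauge}

The Lagrangian in (\ref{eq:SP}) contains an undifferentiated gauge field. However, $\F^I_0=d\A^I_0$ and $\F^J_{p_J+1}=\td\A^J_{p_J}$, so one integration by parts gives
\be \label{eq:FF}
S[z^I_0z^J_{p_J}Q]=(-1)^{p_I+1}\int d^Dx\,\big\langle\F^I_0\,\F^J_{p_J+1}\,Q(B)\big\rangle
\ee
for any polynomial $Q$. We show that {\it every Galileon theory has an action that is a sum of terms (\ref{eq:FF})}, and thus depends only on the field strengths. More precisely, using left derivatives, set
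\be \label{eq:Pi}
\Pi P=\sum_{I,J}z^I_0z^J_{p_J}\,Q_{IJ}\,,\qquad Q_{IJ}=\frac{\partial}{\partial z^J_{p_J}}\frac{\partial}{\partial z^I_0}P\,.
\ee
As $P$ runs over a basis of the invariants of Theorem 1, the actions $S[\Pi P]$ run over a basis of the Galileon theories.

To prove this, choose an $SU(2)$ invariant Hermitian product on $W$ in which the $z_\alpha$ are orthogonal, and identify polynomials of degree $m$ with graded symmetric tensors in $W^{\otimes m}$. Let $\pi$ be the orthogonal projector of the first two factors onto the span of the vectors $z^I_0\otimes z^J_{p_J}$. Then $\Pi P$ is $m(m-1)$ times the graded symmetrization of $\pi P$. Symmetrization and $\natural$ are orthogonal projections, so for invariant $P$
\be
\big(P,(\Pi P)^\natural\big)=m(m-1)\,\|\pi P\|^2\,.
\ee
Suppose that $\pi P=0$. Writing $z^I(u)=\sum_r(u^1)^{p_I-r}(u^2)^rz^I_r$, this says that $P$ is orthogonal to $z^I(u)\otimes z^J(v)\otimes W^{\otimes(m-2)}$ for $u=(1,0)$ and $v=(0,1)$. By invariance of $P$ the same holds whenever $[uv]=1$, and by scaling and continuity it holds for all $u$ and $v$. These vectors span $W^{\otimes m}$, so $P=0$. Hence $P\mapsto(\Pi P)^\natural$ is injective on the finite-dimensional space of invariants of given degree in each species. It is therefore bijective, and (\ref{eq:natural}) completes the proof.

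In practice single monomials suffice. Distinct monomials are orthogonal, so a monomial with $n\leq D$ gives a nontrivial action exactly when it occurs in some invariant. Likewise, several monomials give independent actions exactly when their coefficients in a basis of invariants form linearly independent vectors.

\subsection{Counting the theories}

The number of $SL(2)$ singlets in a representation is the multiplicity of the weight $0$ minus that of the weight $-2$. By Theorem 1, the number of independent vertices of degree $m_I$ in each $\A^I$ is zero for $D<n$, and for $D\geq n$ it is the coefficient of $x^0\prod_It_I^{m_I}$ in
\be \label{eq:count}
(1-x^2)\prod_{I:\,p_I\,{\rm odd}}\;\prod_{r=0}^{p_I}\big(1+t_Ix^{p_I-2r}\big)\prod_{I:\,p_I\,{\rm even}}\;\prod_{r=0}^{p_I}\frac1{1-t_Ix^{p_I-2r}}\,.
\ee

For one field $n=m(p+2)/2-1$, and the coefficient is $N_{mp/2}-N_{mp/2-1}$. Here $N_j$ counts the partitions of $j$ into $m$ parts taken from $\{0,\ldots,p\}$, the parts being distinct if $p$ is odd. This is the multiplicity found in \cite{DMS} for the diagram with two equal columns. The upper bound used in \cite{DMS,DGMS} is therefore attained for all $p$, $m$ and $D\geq n$.

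For $SL(2)$ one has Hermite reciprocity, $\sym^m(\sym^q)\cong\sym^q(\sym^m)$, and also $\bigwedge^m(\sym^p)\cong\sym^m(\sym^{p+1-m})$ \cite{FH}. The number of vertices $S_{p,m}$ is thus the number of invariants of degree $q$ of an ordinary binary form of degree $m$, where
\be
q=\begin{cases}p&\text{if $p$ is even}\,,\\ p+1-m&\text{if $p$ is odd}\,.\end{cases}
\ee
For $m=2,\ldots,6$ these invariants are generated in degrees $\{2\}$, $\{4\}$, $\{2,3\}$, $\{4,8,12,18\}$ and $\{2,4,6,10,15\}$ respectively, with no relations below degree $30$ \cite{GY}. It follows that there is one cubic vertex if $p$ is a multiple of $4$, and none otherwise. The number of quartic vertices is $\lfloor p/6\rfloor+1$ for even $p$ and $\lfloor(p+3)/6\rfloor$ for odd $p$. Table \ref{tab:count} lists the first cases.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|c|c|}
\hline
 & $m=2$ & $m=3$ & $m=4$ & $m=5$ & $m=6$\\ \hline
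$p=1$ & 1 (2) & & & & \\ \hline
$p=2$ & 1 (3) & & 1 (7) & & 1 (11)\\ \hline
$p=3$ & 1 (4) & & 1 (9) & & \\ \hline
$p=4$ & 1 (5) & 1 (8) & 1 (11) & 1 (14) & 2 (17)\\ \hline
$p=5$ & 1 (6) & & 1 (13) & & 1 (20)\\ \hline
$p=6$ & 1 (7) & & 2 (15) & & 3 (23)\\ \hline
$p=7$ & 1 (8) & & 1 (17) & & 1 (26)\\ \hline
$p=8$ & 1 (9) & 1 (14) & 2 (19) & 2 (24) & 4 (29)\\ \hline
$p=9$ & 1 (10) & & 2 (21) & & 2 (32)\\ \hline
\end{tabular}
\caption{Number of independent vertices of order $m$ for one $p$-form, with the lowest dimension $n$ in parentheses. An empty cell means that no vertex exists in any dimension. The entries with $n\leq11$ agree with \cite{DGMS}.}
\label{tab:count}
\end{table}

\subsection{Single-field theories}

\subsubsection{Even $p$}

For $p$ a multiple of $4$, applying $\Pi$ to the cubic invariant gives a nonzero polynomial of weight zero divisible by $z_0z_p$, hence a multiple of $z_0z_pz_{p/2}$. The cubic vertex is therefore
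\be \label{eq:cubic}
S_{p,3}=\int d^{3p/2+2}x\,\epsilon^{a\cdots}\epsilon^{b\cdots}\F_{a[p+1]}\F_{b[p+1]}\,\partial_a\F_{a[p/2]\,b[p/2+1]}\,.
\ee
The case $p=4$ is the vertex of \cite{DGMS}.

For $p=4$ the invariants are freely generated by \cite{GY}
\be
P_2=12z_0z_4-3z_1z_3+z_2^2\,,\qquad
P_3=72z_0z_2z_4+9z_1z_2z_3-27z_0z_3^2-27z_1^2z_4-2z_2^3\,.
\ee
A basis of the $4$-form Galileons in dimension $D$ is thus given by $S[P_2^iP_3^j]$ with $0<6i+9j\leq D+1$. Since $z_0^2z_2z_4^2$ occurs in $P_2P_3$, the quintic vertex is
\be
S_{4,5}=\int d^{14}x\,\epsilon^{a\cdots}\epsilon^{b\cdots}\F_{a[5]}\F_{b[5]}\,\partial_b\F_{a[5]}\,\partial_a\F_{b[5]}\,\partial_a\F_{a[2]b[3]}\,.
\ee

Two independent vertices of the same order appear first for $p=6$, $m=4$, in $D=15$. With $c_r=z_r/\binom6r$, the two invariants are $(c_0c_6-6c_1c_5+15c_2c_4-10c_3^2)^2$ and the catalecticant $\det(c_{i+j})_{0\leq i,j\leq3}$. The monomial $c_0^2c_6^2$ has coefficients $(1,0)$ in them, and $c_0c_3^2c_6$ has coefficients $(-20,-1)$. Hence the Lagrangians
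\be
\langle\F_0\F_7B_0B_6\rangle\qquad\text{and}\qquad\langle\F_0\F_7B_3B_3\rangle
\ee
are independent. The first belongs to the family of \cite{DDE10}.

\subsubsection{Odd $p$}

Here $m$ must be even, because $n$ is an integer, and $m\leq p+1$, because the $z_r$ anticommute. Both restrictions agree with \cite{DMS}, and every order they allow does occur. Indeed, the $j$th power of the invariant $\sum_r(-1)^r\binom pr^{-1}z_rz_{p-r}$ contains $\prod_{r<j}z_rz_{p-r}$ whenever $2j\leq p+1$. So
\be
S_{p,2j}=\int d^Dx\,\Big\langle\F_0\F_{p+1}\prod_{r=1}^{j-1}B_rB_{p-r}\Big\rangle
\ee
is nontrivial for $D\geq j(p+2)-1$. This family includes the two $5$-form actions proposed in \cite{DGMS}.

\subsection{Multi-field theories}

In $D=4$, the condition $n\leq4$ and the rules for adding $SL(2)$ spins leave exactly the following degrees $(p_1,\ldots,p_m)$ for an interaction:
\be
(0,0,0)\,,\quad(1,1,0)\,,\quad(2,2,0)\,,\quad(2,1,1)\,,\quad(0,0,0,0)\,,\quad(1,1,0,0)\,,\quad(0,0,0,0,0)\,.
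\ee
Each has a single tensor structure. The coupling constants are symmetric in the species of equal degree, except for $(2,1,1)$, where they are antisymmetric in the two vectors.

For $N$ vectors the polynomials form the exterior algebra of $\mathbb C^N\otimes\mathbb C^2$. Its $SL(2)$ invariants have even degree $2j$ and form the irreducible representation of $GL(N)$ with two columns of height $j$ \cite{Howe}. Pure vector vertices of order $2j$ therefore exist exactly when $N\geq j$ and $D\geq3j-1$. In particular there are $N^2(N^2-1)/12$ quartic vertices in $D\geq5$, and no interactions in $D\leq4$ for any $N$.

Three $2$-forms have the cubic invariant $\det(z^I_r)$, which gives
\be
S=\int d^5x\,\epsilon^{a_1\cdots a_5}\epsilon^{b_1\cdots b_5}\F^1_{a_1a_2a_3}\F^2_{b_1b_2b_3}\,\partial_{a_4}\F^3_{a_5b_4b_5}\,.
\ee
The multi-field family of \cite{DDE10} uses only the variables $z^I_0$ and $z^I_{p_I}$, whereas every term of the determinant contains some $z^I_1$. That family is thus incomplete already in five dimensions.

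\section{Coupling to gravity} \label{sec:gravity}

\subsection{The covariant action}

On a curved spacetime we replace $\eta^{ab}$ by $g^{ab}$ in (\ref{eq:bracket}) and define
\be
B^I_r=\theta^a\nabla_a\F^I_{r+1}=-\chi^a\nabla_a\F^I_r\,,\qquad
\R=\frac12R_{abcd}\,\theta^a\theta^b\chi^c\chi^d\,.
\ee
The two expressions for $B^I_r$ agree by the Bianchi identity. For fixed $c$ we regard $\F^I_{ca_1\cdots a_p}$ as a $p_I$-form $f^I_c$, with components $f_{c\,\alpha}$ defined by (\ref{eq:components}). We then introduce an operator on polynomials in $z$ and a power series,
\be
\Delta=g^{cd}\,\partial_{f_c}\partial_{f_d}\,,\qquad
\J(\R,\Delta)=\sum_{l\geq0}\frac{(\R\Delta)^l}{4^l\,(l!)^2}\,.
\ee
The series terminates when it acts on a polynomial. As a formal series in two commuting variables it obeys
\be \label{eq:wave}
\partial_\R\partial_\Delta\J=\frac14\,\J\,.
\ee

\medskip
\noindent{\it Theorem 2. Let $Q$ be any polynomial in the $z_\alpha$, and $Z$ any polynomial in the $\F^I_r$. The Euler--Lagrange equations of the generally covariant and gauge invariant Lagrangian
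\be \label{eq:cov}
\Lag=\sqrt{-g}\,\Big\langle Z\;\big[\J(\R,\Delta)\,Q\big]_{z=B}\Big\rangle\,,
\ee
both for the forms and for the metric, contain at most second derivatives of all the fields.}
\medskip

In flat spacetime $\J=1$, and for $Z=\F^I_0\F^J_{p_J+1}$ we recover (\ref{eq:FF}). By section \ref{subsec:gauge}, Theorem 2 therefore covariantizes every Galileon theory. One may of course add the Einstein--Hilbert term.

\subsection{Absence of higher derivatives}

We first derive a criterion for second-order equations, of a type that is standard in the calculus of variations (see e.g.\ \cite{AD}). Let $\phi^M$ stand for all the coordinate components of the forms and the metric, and let $v=(e^I,h_{ab})$ be a constant direction in field space. On functions of $\phi$, $\partial\phi$ and $\partial\partial\phi$, let $\delta^{(1)}_{k,v}$ be the derivative in the direction $\delta\phi_{,a}=k_av$. Let $\delta^{(2)}_{kq,v}$ be the derivative in the direction $\delta\phi_{,ab}=k_{(a}q_{b)}v$. The field equations of $\Lag(\phi,\partial\phi,\partial\partial\phi)$ are of at most second order if, identically,
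\begin{align}
\delta^{(2)}_{kq,v'}\,\delta^{(2)}_{kk,v}\,\Lag&=0\,,\label{eq:C1}\\
\delta^{(1)}_{k,v'}\,\delta^{(2)}_{kk,v}\,\Lag-(v\leftrightarrow v')&=0\,.\label{eq:C2}
\end{align}
Indeed, (\ref{eq:C1}) says that $\partial^2\Lag/\partial\phi^M_{,ab}\partial\phi^N_{,cd}$ vanishes when symmetrized over three of its spacetime indices. Hence no third derivatives appear in
\be
\partial_b\frac{\partial\Lag}{\partial\phi^M_{,ab}}=\frac{\partial^2\Lag}{\partial\phi^M_{,ab}\,\partial\phi^N}\,\phi^N_{,b}+\frac{\partial^2\Lag}{\partial\phi^M_{,ab}\,\partial\phi^N_{,c}}\,\phi^N_{,bc}\,.
\ee
When a further $\partial_a$ acts on the two coefficients, the third derivatives drop out again, by the derivatives of the identity (\ref{eq:C1}) with respect to $\phi^N$ and $\phi^N_{,c}$. The only higher derivative terms left in the equation for $\phi^M$ are then
\be
\bigg(\frac{\partial^2\Lag}{\partial\phi^M_{,ab}\,\partial\phi^N_{,c}}-\frac{\partial^2\Lag}{\partial\phi^M_{,c}\,\partial\phi^N_{,ab}}\bigg)\phi^N_{,abc}\,,
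\ee
and these vanish by (\ref{eq:C2}).

We now check the two conditions for (\ref{eq:cov}). Put $\Gamma^c=\Gamma^c_{ab}\theta^a\chi^b$. With $\xi=\theta+t\chi$ we have $\nabla_a\F(\xi)=\partial_a\F(\xi)-\Gamma^c_{ab}\xi^bf_c(\xi)$. We also have
\be
R_{abcd}=\tfrac12\big(g_{ad,bc}+g_{bc,ad}-g_{bd,ac}-g_{ac,bd}\big)+g_{ef}\big(\Gamma^e_{bc}\Gamma^f_{ad}-\Gamma^e_{ac}\Gamma^f_{bd}\big)\,.
\ee
Contracting these with the Grassmann variables gives, in any coordinates,
\be \label{eq:coords}
B_\alpha=d\td\A_\alpha-\Gamma^cf_{c\,\alpha}\,,\qquad
\R=d\td\,(g_{ab}\theta^a\chi^b)+g_{cd}\Gamma^c\Gamma^d\,.
\ee
The factor $\sqrt{-g}$, the functional $\langle\cdots\rangle$ and the $g^{cd}$ in $\Delta$ contain no derivatives, so $\delta^{(1)}$ and $\delta^{(2)}$ do not act on them.

Second derivatives enter only through the $d\td$ terms in (\ref{eq:coords}). Writing $h=h_{ab}\theta^a\chi^b$, and leaving the substitution $z=B$ understood, we find
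\be \label{eq:second}
\delta^{(2)}_{kq,v}\Lag=\sqrt{-g}\,\big\langle Z\,k_{(a}q_{b)}\theta^a\chi^b\,X_v\,\J Q\big\rangle\,,\qquad X_v=\partial_e+h\,\partial_\R\,.
\ee
For $q=k$ the prefactor is $\kappa=(k\cdot\theta)(k\cdot\chi)$. A second variation brings down a further factor $k_{(a}q_{b)}\theta^a\chi^b$, whose product with $\kappa$ is zero. This proves (\ref{eq:C1}).

Because of the factor $\kappa$, in (\ref{eq:C2}) we need $\delta^{(1)}_{k,v'}$ only up to multiples of $k\cdot\theta$ and $k\cdot\chi$. We denote equality up to such terms by $\simeq$. From $\delta^{(1)}\F=k\wedge e'$ and the definition of the Christoffel symbols,
\be
\delta^{(1)}\F^I_r\simeq0\,,\qquad\delta^{(1)}f_{c\,\alpha}\simeq k_c\,e'_\alpha\,,\qquad\delta^{(1)}\Gamma^c\simeq-\tfrac12k^c\,h'\,.
\ee
In particular $\delta^{(1)}Z\simeq0$. With $\gamma=k_c\Gamma^c$ and $\psi_\alpha=k^cf_{c\,\alpha}$, eq.~(\ref{eq:coords}) and the definition of $\Delta$ give
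\be
\delta^{(1)}B_\alpha\simeq-\gamma\,e'_\alpha+\tfrac12h'\psi_\alpha\,,\qquad
\delta^{(1)}\R\simeq-\gamma\,h'\,,\qquad
\delta^{(1)}\Delta\simeq2\,\partial_{e'}\partial_\psi\,.
\ee
Applying the chain rule to (\ref{eq:second}), we obtain
\be
\delta^{(1)}_{k,v'}\delta^{(2)}_{kk,v}\Lag=\sqrt{-g}\,\Big\langle Z\kappa\Big[-\gamma X_{v'}X_v+\partial_\psi\big(\tfrac12h'+2\,\partial_{e'}\partial_\Delta\big)\big(\partial_e+h\,\partial_\R\big)\Big]\J Q\Big\rangle\,.
\ee
All the operators in the square bracket are even and commute. The terms containing $X_{v'}X_v$, $h'h$ and $\partial_{e'}\partial_e$ are symmetric under $v\leftrightarrow v'$. The remaining ones give
\be
\delta^{(1)}_{k,v'}\delta^{(2)}_{kk,v}\Lag-(v\leftrightarrow v')=2\sqrt{-g}\,\Big\langle Z\kappa\,\partial_\psi\big(h\,\partial_{e'}-h'\partial_e\big)\Big(\partial_\R\partial_\Delta-\frac14\Big)\J Q\Big\rangle\,,
\ee
which vanishes by (\ref{eq:wave}). This proves (\ref{eq:C2}), and with it Theorem 2.

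\subsection{Examples}

For a cubic vertex $Q$ is linear and $\J Q=Q$. Minimal coupling is thus enough for all the actions (\ref{eq:cubic}), including the $4$-form theory of \cite{DGMS}. For a quartic vertex the prescription is
\be
B_\alpha B_\beta\;\to\;B_\alpha B_\beta+\frac12\,\R\,g^{cd}f_{c\,\alpha}f_{d\,\beta}\,.
\ee
To restore indices, note that $\chi^bf_{b\,r}=(r+1)\F_{r+1}$ and $\theta^af_{a\,r}=(p+1-r)\F_r$. Hence
\be
B_r=\frac{\theta^a\chi^b\,\nabla_af_{b\,r}}{r+1}=\frac{\theta^a\chi^b\,\nabla_bf_{a\,r}}{p+1-r}\,,\qquad
\R=-\frac12R_{aa'bb'}\,(\theta^a\chi^b)(\theta^{a'}\chi^{b'})\,.
\ee
Under the two Levi-Civita tensors the prescription therefore becomes
\be \label{eq:rule}
\nabla_a\F_{b\cdots}\nabla_{b'}\F_{a'\cdots}\;\to\;\nabla_a\F_{b\cdots}\nabla_{b'}\F_{a'\cdots}-\frac{\ell\ell'}4\,R_{aa'bb'}\,\F_{c\cdots}\F^c{}_{\cdots}\,,
\ee
where $\ell$ is the number of $b$-type indices on the first field strength on the left, and $\ell'$ is the number of $a$-type indices on the second. For the $3$-form $\ell=\ell'=3$, and we obtain (\ref{eq:intro}).

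The cases already in the literature provide checks. For the quartic $2$-form and the quartic scalar--vector vertices, (\ref{eq:rule}) reproduces the coefficients $-9/4$ and $+1$ in eqs.~(15) and (16) of \cite{DDE10}. For one scalar and $Q=z^{j}$, the term of (\ref{eq:cov}) with $l$ Riemann tensors has the relative coefficient
\be
\Big(-\frac18\Big)^l\frac{j!}{(j-2l)!\,(l!)^2}\,,
\ee
in agreement with eq.~(37) of \cite{DDE09}.

\section{Final remarks} \label{sec:discussion}

We have identified the Galileon theories of an arbitrary collection of abelian forms with the $SL(2)$ invariants of the associated binary forms. The spacetime dimension enters only through the condition $n\leq D$. The theories are counted by (\ref{eq:count}), they have the gauge invariant actions given by (\ref{eq:FF}) and (\ref{eq:Pi}), and they couple to gravity through (\ref{eq:cov}).

As in \cite{DGMS}, we have counted theories as distinct when their field equations differ, and we have not asked which of them are related by field redefinitions. The covariant completion is not unique, since one can add second-order interactions that vanish in flat spacetime, and we have not classified those. Nor have we studied the stability or hyperbolicity of the equations. Finally, the classification of flat-space equations that also contain undifferentiated field strengths, raised in \cite{DGMS}, remains open. Theorem 2 with a general $Z$ supplies many such theories, together with their covariantization, but we do not claim that it supplies all of them.

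\end{document}
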